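\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dD}{{\partial\mathbb{D}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\trho}{\widetilde{\rho}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
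\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness results for CMV operators without invertibility]
{Borg--Marchenko-type Uniqueness Results for Matrix-Valued CMV Operators without Invertibility Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Gesztesy, and Zinchenko showed that two neighboring entries of the Green's matrix determine a full-lattice CMV operator with matrix-valued Verblunsky coefficients, provided a certain coefficient is invertible. We describe what happens without this assumption.

For a diagonal entry $g$ and an off-diagonal entry $h$, we find the exact interval of coefficients fixed by finitely many Taylor coefficients. Local uniqueness holds if and only if $\det h\not\equiv0$. The same condition is necessary and sufficient for global uniqueness of $\ell^2$ coefficients, but not under any weaker decay bound. We classify all right half-lattices according to whether global uniqueness holds always, never, or generically.

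For two diagonal entries and the coefficient $\al_{k_0}$ between them, uniqueness always holds if and only if $\al_{k_0}$ is invertible, and it holds on a dense open set if and only if $\al_{k_0}\neq0$. Here the critical decay is $\ell^1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The results of this paper descend from the theorem of Borg \cite{Bo52} and Marchenko \cite{Ma50}, according to which the Weyl--Titchmarsh function of a half-line Schr\"odinger operator determines its potential. Simon \cite{Si99} localized this theorem: two potentials agree on $[0,a]$ once their Weyl--Titchmarsh functions are exponentially close, at a rate depending on $a$, along a nonreal ray. Short proofs appear in \cite{Be01} and \cite{GS00}. On the whole line two Weyl--Titchmarsh functions have to be recovered. Gesztesy, Kiselev, and Makarov \cite{GKM02} obtained them from the Green's matrix at or next to one point, for matrix-valued Schr\"odinger, Dirac-type, and Jacobi operators.

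We are concerned with the unitary counterpart of Jacobi operators, the CMV operators (see \cite{CMV03} and \cite{Si05}). Let $m\in\N$, let $I$ be the identity in $\C^{m\times m}$, and let $\B$ be the open unit ball of $\C^{m\times m}$ in the operator norm.

\begin{hypothesis}\label{h1}
Let $k_0\in\Z$ and let $\al=\{\al_k\}_{k\in\Z}$ be a sequence in $\B$.
\end{hypothesis}

In the conventions of \cite{CGZ07}, one puts
\[
\rho_k=(I-\al_k^*\al_k)^{1/2},\quad \trho_k=(I-\al_k\al_k^*)^{1/2},\quad
\Theta_k=\begin{pmatrix}-\al_k&\trho_k\\ \rho_k&\al_k^*\end{pmatrix},
\]
and lets the unitary matrix $\Theta_k$ act on the sites $k-1,k$. The CMV operator on $\ell^2(\Z)^m$ is $\U=\V\W$, where $\V=\bigoplus_{k\text{ even}}\Theta_k$ and $\W=\bigoplus_{k\text{ odd}}\Theta_k$. For $z$ in the open unit disk $\D$, set
\[
g(z,k)=(\U-z)^{-1}(k,k),\qquad
h(z,k)=\begin{cases}(\U-z)^{-1}(k-1,k),&k\text{ odd},\\ (\U-z)^{-1}(k,k-1),&k\text{ even}.\end{cases}
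\]
We study two sets of data:
\begin{align}
&g(\cdot,k_0)\text{ and }h(\cdot,k_0);\tag{D1}\label{D1}\\
&g(\cdot,k_0-1),\ g(\cdot,k_0),\text{ and }\al_{k_0}.\tag{D2}\label{D2}
\end{align}
The data \emph{determine} $\al$ if no other sequence $\al'$ in $\B$ has the same data. The data of $\al$ and $\al'$ \emph{agree to order $N$} if the two functions listed differ by $o(z^N)$ as $z\to0$ and, in the case of \eqref{D2}, also $\al'_{k_0}=\al_{k_0}$. The following result is due to Clark, Gesztesy, and Zinchenko \cite[Theorems 1.3 and 1.4]{CGZ07}; they treat $m=1$ in \cite{CGZ08}.

\begin{theorem}[\cite{CGZ07}]\label{t1.2}
Assume Hypothesis \ref{h1} and let $N\in\N$.
\begin{enumerate}[$(i)$]
\item If $h(0,k_0)$ is invertible, then \eqref{D1} determines $\al$, and agreement to order $N$ implies $\al'_k=\al_k$ for $k_0-N\le k\le k_0+N+1$.
\item If $\al_{k_0}$ is invertible, then \eqref{D2} determines $\al$, and agreement to order $N$ implies $\al'_k=\al_k$ for $|k-k_0|\le N+1$.
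\end{enumerate}
\end{theorem}

The assumption in $(i)$ means that $\al_{k_0+1}$ is invertible. We know of no earlier result in which either assumption is relaxed. Our first theorem solves the local problem for \eqref{D1} for every sequence. It is new also for $m=1$.

\begin{theorem}\label{t1.3}
Assume Hypothesis \ref{h1} and let $N\in\N_0$. Let $\nu\in\N_0$ be the order of the pole of $h(z,k_0)^{-1}$ at $z=0$, and put $\nu=\infty$ if $\det h(\cdot,k_0)\equiv0$.
\begin{enumerate}[$(i)$]
\item If $N\ge\nu$ and the data \eqref{D1} of $\al$ and $\al'$ agree to order $N$, then
\[
\al'_k=\al_k\quad\text{for }\ k_0-N+\nu\le k\le k_0+N+1.
\]
For every $\al$, the conclusion becomes false if either end of this interval is moved outward by one site.
\item If $N<\nu$, there is a sequence $\al'$ with $\al'_{k_0}\ne\al_{k_0}$ whose data \eqref{D1} agree with those of $\al$ to order $N$.
\end{enumerate}
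\end{theorem}

It is natural to expect that $\det h(\cdot,k_0)\not\equiv0$ is also necessary for global uniqueness. This turns out to be true exactly for square summable decay. Let $f$ be the Schur function with Schur parameters $-\al_{k_0+1}^*,-\al_{k_0+2}^*,\dots$ (see Appendix \ref{sA}). In the notation of \cite{CGZ07}, $f(z)=z^{-1}\Phi_+(z,k_0)$. The matrices $f(z)$ and $h(z,k_0)$ have the same rank. Put
\[
\cK=\bigcap_{k>k_0}\ker\al_k\ \ (k_0\text{ odd}),\qquad
\cK=\bigcap_{k>k_0}\ker\al_k^*\ \ (k_0\text{ even}).
\]
Given numbers $\ve_k\in(0,1]$, we equip
\[
X_\ve=\big\{\{\al_k\}_{k\le k_0}\,\big|\,\|\al_k\|<\ve_k\big\},\qquad
Y_\ve=\big\{\{\al_k\}_{k\ne k_0}\,\big|\,\|\al_k\|<\ve_k\big\}
\]
with the product topology. Both are Baire spaces, and $\ve_k\equiv1$ imposes no restriction on the coefficients.

\begin{theorem}\label{t1.4}
Fix $\{\al_k\}_{k>k_0}\subset\B$. Exactly one of the following cases occurs.
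\begin{enumerate}[$(i)$]
\item $\det f\not\equiv0$. Then \eqref{D1} determines $\al$ for every choice of $\{\al_k\}_{k\le k_0}$.
\item $\cK\ne\{0\}$ and $\|f\|_\infty<1$. Then \eqref{D1} determines $\al$ for no choice of $\{\al_k\}_{k\le k_0}$.
\item $\det f\equiv0$, and $\cK=\{0\}$ or $\|f\|_\infty=1$. Then \eqref{D1} does not determine $\al$ if $\sum_{k\le k_0}\|\al_k\|^2<\infty$. If $\sum_{k\le k_0}\ve_k^2=\infty$, then \eqref{D1} determines $\al$ for all $\{\al_k\}_{k\le k_0}$ in a dense $G_\delta$ subset of $X_\ve$.
\end{enumerate}
\end{theorem}

Thus a square summable sequence is determined by \eqref{D1} if and only if $\det h(\cdot,k_0)\not\equiv0$. On the other hand, for every $m\geq2$ there are sequences in $\bigcap_{p>2}\ell^p$ which are determined although $h(\cdot,k_0)$ has rank at most one everywhere (Remark \ref{r3.3}).

For \eqref{D2} there is a similar trichotomy, with a different threshold.

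\begin{theorem}\label{t1.5}
Fix $\al_{k_0}\in\B$.
\begin{enumerate}[$(i)$]
\item If $\al_{k_0}$ is invertible, then \eqref{D2} always determines $\al$.
\item If $\al_{k_0}=0$, then \eqref{D2} never determines $\al$.
\item Let $\al_{k_0}$ be singular and nonzero. If $\sum_{k\ne k_0}\ve_k=\infty$, then \eqref{D2} determines $\al$ on a dense open subset of $Y_\ve$. For each $\al$ in this subset there is $n\in\N_0$ such that, for every $N$, agreement to order $N$ implies $\al'_k=\al_k$ for $|k-k_0|\le N-n$. If $\sum_{k\ne k_0}\ve_k<\infty$, then \eqref{D2} fails to determine $\al$ at every point of a nonempty open subset of $Y_\ve$.
\end{enumerate}
\end{theorem}

Part $(i)$ is Theorem \ref{t1.2}\,$(ii)$ and is listed for comparison. By part $(iii)$, a coefficient of rank one suffices for generic uniqueness, whatever $m$ is. In case $(iii)$ of Theorems \ref{t1.4} and \ref{t1.5} we do not give a test that decides every individual sequence. Explicit sufficient conditions are contained in Lemmas \ref{l3.1}, \ref{l3.2}, and \ref{l4.3}.

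Several ingredients have earlier sources. The Green's matrix formulas of Section \ref{s2} are a form of those in \cite[Lemma 3.3]{CGZ07} and of the matrix Khrushchev formula \cite{CGVWW}. For fixed $\al_{k_0}$, recovering $\al$ from \eqref{D1} is a factorization problem of the type studied by Leech \cite{Le14}. Lemma \ref{l3.2} uses the averaging argument behind Frostman's theorem (see \cite{KK97} for matrix versions). Inner functions with Schur parameters in $\bigcap_{p>2}\ell^p$ were constructed by Khrushchev \cite{Kh01}, and the use of random phases in Lemma \ref{lA.3} is familiar from \cite[Ch.\ 12]{Si05}. The reduction of \eqref{D2} to a Riccati equation comes from \cite{GKM02} and \cite{CGZ07}. We replace the contraction argument of \cite{CGZ07} by the classical invariant subspace method \cite{LR95} and an irreducibility argument.

The paper is organized as follows. Section \ref{s2} expresses the data through two Schur functions. Section \ref{s3} proves Theorems \ref{t1.3} and \ref{t1.4}, and Section \ref{s4} proves Theorem \ref{t1.5}. Appendix \ref{sA} collects the facts on Schur functions that we use, together with two approximation lemmas.

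\section{Schur Functions and the Green's Matrix of \\ Full-Lattice CMV Operators}\label{s2}

We use the M\"obius maps $T_\ga$ and the classes $\cS_0\subset\cS$ of Appendix \ref{sA}.

The sequence $\hat\al_{k+1}=\al_k^\top$ has the CMV operator $\U^\top$, shifted by one site. Hence $\hat g(z,k+1)=g(z,k)^\top$ and $\hat h(z,k+1)=h(z,k)^\top$, and $f$ is replaced by $f^\top$. The theorems of Section \ref{s1} are invariant under this substitution, so \emph{we assume from now on that $k_0$ is odd}.

Let $u$ be the Schur function with parameters $\al_{k_0-1},\al_{k_0-2},\dots$, and put $a=\al_{k_0}$. Then $\al\mapsto(a,u,f)$ is a bijection onto $\B\times\cS_0\times\cS_0$. For compactness arguments we admit all elements of $\B\times\cS\times\cS$, which we call \emph{triples}. Given a triple, we define $\rho,\trho,\Theta$ from $a$ as in Section \ref{s1}, and we set
\begin{align*}
&x=zu,\quad y=zf,\quad \psi=T_a(x),\quad \chi=T_{-a^*}(y),\quad \Gamma=(I-\psi y)^{-1},\\
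&G=\psi f,\quad G_-=\chi u,\quad H=(I+a^*x)^{-1}\rho f,\\
&K=\trho^{-1}(a+x),\quad \beta=K(0)=\trho^{-1}a=a\rho^{-1}.
\end{align*}
The functions $G,G_-\in\cS$ and the bounded function $H$ depend continuously on the triple. The map $a\mapsto\beta$ is a homeomorphism of $\B$ onto $\C^{m\times m}$, with inverse $a=\beta(I+\beta^*\beta)^{-1/2}$. Primes always refer to a second triple and never denote derivatives.

\begin{lemma}\label{l2.1}
Let $(a,u,f)$ be a triple.
\begin{enumerate}[$(i)$]
\item $(H,G)$ is the only solution of
\begin{equation}\label{2.1}
\Theta\binom{H}{G}=\binom{xH}{f}.
\end{equation}
The two rows of \eqref{2.1} say that $G=KH$ and $f=\rho H+a^*G$.
\item The matrix $M=(I_{2m}-\Theta^*\diag(x,y))^{-1}$ has the blocks
\[
M_{11}=(I-zG_-)^{-1},\quad M_{12}=zH\Gamma,\quad M_{22}=\Gamma=(I-zG)^{-1}.
\]
Moreover,
\begin{equation}\label{2.2}
Q:=\rho(M_{11}-I)\rho=(y-a^*)\Gamma(\psi-a).
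\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplied by $\Theta^*$, equation \eqref{2.1} becomes $(I+a^*x)H=\rho f$ and $G=af+\trho xH$. This gives $(i)$.

Put $S=I+a^*x$. Then
\[
M^{-1}=\begin{pmatrix}S&-\rho y\\-\trho x&I-ay\end{pmatrix},
\]
and the two Schur complements of this matrix are $I-\psi y$ and $I-\chi x$. This yields the three blocks, as well as $M_{11}=S^{-1}+S^{-1}\rho y\Gamma\trho xS^{-1}$. Now $\trho xS^{-1}\rho=\psi-a$ and $\rho S^{-1}\rho=\rho^2-a^*(\psi-a)=I-a^*\psi$. Therefore
\[
Q=\big[-a^*(I-\psi y)+(I-a^*\psi)y\big]\Gamma(\psi-a),
\]
which is \eqref{2.2}.
\end{proof}

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h1}. Then, on $\D$,
\begin{equation}\label{2.3}
g(\cdot,k_0)=G\Gamma,\quad h(\cdot,k_0)=H\Gamma,\quad g(\cdot,k_0-1)=G_-(I-zG_-)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $(1-z\U^*)^{-1}=1+z(\U-z)^{-1}$, it suffices to show that the compression of $(1-z\U^*)^{-1}$ to the sites $k_0-1,k_0$ is $M$. Prescribe $w(k_0-1),w(k_0)\in\C^m$. We extend these values to $w\in\ell^2(\Z)^m$ so that $v=\V^*w$ satisfies
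\begin{equation}\label{2.4}
v(k_0-1)=uw(k_0-1),\quad v(k_0)=fw(k_0),\quad w=z\W^*v\ \text{ off }\{k_0-1,k_0\}.
\end{equation}
Then $(1-z\U^*)w$ is supported on $\{k_0-1,k_0\}$, where it equals $M^{-1}\binom{w(k_0-1)}{w(k_0)}$, and the claim follows.

For odd $k$ write $(r_k,l_k)=(w(k),v(k))$ and $c_k=z$. For even $k$ write $(r_k,l_k)=(v(k),w(k))$ and $c_k=1$. The relation $v=\V^*w$ and the last equation in \eqref{2.4} together read
\begin{equation}\label{2.5}
\binom{l_{k-1}}{r_k}=c_k\Theta_k^*\binom{r_{k-1}}{l_k},\quad k\ne k_0.
\end{equation}
Let $f_k$ have the parameters $-\al_{k+1}^*,-\al_{k+2}^*,\dots$, so that $f_{k-1}=T_{-\al_k^*}(zf_k)$. Then \eqref{2.5} is solved for $k>k_0$ by
\[
r_k=c_k(I-z\al_kf_k)^{-1}\trho_kr_{k-1}\quad(k>k_0),\qquad l_k=c_{k+1}f_kr_k\quad(k\ge k_0).
\]
In particular $v(k_0)=fw(k_0)$. The numbers $d_k=\|r_k\|^2-\|l_k\|^2$ are nonnegative, and \eqref{2.5} gives
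\[
d_{k-1}-d_k=(1-|c_k|^2)\big(\|r_{k-1}\|^2+\|l_k\|^2\big).
\]
Summation shows that $v$, and hence $w$, is square summable at $+\infty$.

On the left one argues in the same way, with $l_{k-1}=c_k(I+z\al_k^*u_{k-1})^{-1}\rho_kl_k$ and $r_k=c_ku_kl_k$ for $k<k_0$. Here $u_k$ has the parameters $\al_k,\al_{k-1},\dots$.
\end{proof}

By \eqref{2.3}, the data \eqref{D1} are equivalent to $(H,G)$, and the data \eqref{D2} are equivalent to $(a,G,G_-)$. The same holds for agreement to order $N$. Moreover, $h(\cdot,k_0)$, $H$, and $f$ differ only by invertible analytic factors.

\section{Uniqueness Results for a Diagonal and an \\ Off-Diagonal Green's Matrix}\label{s3}

We begin with the local problem.

\begin{proof}[Proof of Theorem \ref{t1.3}]
Let $N\ge\nu$, and suppose $H'-H$ and $G'-G$ are $O(z^{N+1})$. By Lemma \ref{l2.1}\,$(i)$,
\[
(K'-K)H=(G'-G)-K'(H'-H)=O(z^{N+1}).
\]
Hence $K'-K=O(z^{N+1-\nu})$. This gives $\beta'=\beta$, so $a'=a$, and then $u'-u=O(z^{N-\nu})$. Furthermore, $f'-f=\rho(H'-H)+a^*(G'-G)=O(z^{N+1})$. Theorem \ref{tA.1}\,$(ii)$ now yields equality of the coefficients on the stated interval.

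Changing $\al_{k_0+N+2}$ changes $f$, and thus $H$ and $G$, only by $O(z^{N+1})$. So the right endpoint is optimal.

We treat the left endpoint and part $(ii)$ together. Put $j=\max(N+1-\nu,0)$. By the local Smith form of $H$, there is a row function $b$, analytic near $0$, with $b(0)\ne0$ and $bH=O(z^{N+1-j})$. Fix a column $e\ne0$ and let
\[
K_\delta=K+\delta z^jeb,\quad\text{so that}\quad G=K_\delta H+O(z^{N+1}).
\]
Define $a'$ by $\beta'=K_\delta(0)$. As $\delta\to0$, the Taylor coefficients of $z^{-1}\trho'(K_\delta-\beta')$ and of $\rho'H+a'^*G$ tend to those of $u$ and $f$. By Theorem \ref{tA.1}\,$(ii)$, for small $\delta\neq0$ there are $u',f'\in\cS_0$ which agree with these two functions up to $O(z^{N+1})$.

The pair $(H,G)$ then satisfies \eqref{2.1} for the triple $(a',u',f')$ up to $O(z^{N+1})$. Solving that equation as in Lemma \ref{l2.1} gives $(H',G')=(H,G)+O(z^{N+1})$. If $N<\nu$, then $j=0$ and $a'\ne a$. If $N\ge\nu$, then $a'=a$ and $u'-u$ vanishes to order exactly $N-\nu$, so that $\al'_{k_0-N+\nu-1}\ne\al_{k_0-N+\nu-1}$.
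\end{proof}

When $\det f\equiv0$, global uniqueness can therefore only result from the bounds $\|u'\|_\infty,\|f'\|_\infty\le1$. The next two lemmas show how these bounds fix first $a$ and then $u$. We note beforehand that
\begin{equation}\label{3.1}
\cK=\{\xi\in\C^m\,|\,\xi^*f\equiv0\}.
\end{equation}
Indeed, by \eqref{A.1}, $\xi^*T_\ga(zs)\equiv0$ holds if and only if $\ga^*\xi=0$ and $\xi^*s\equiv0$. Iterating gives ``$\supseteq$''. It also shows that $\xi\in\cK$ implies $\xi^*f=O(z^n)$ for all $n$.

Let $\cC$ be the set of all limits of sequences $f(z_n)$ with $|z_n|\to1$. We call $u\in\cS$ \emph{rich} if, for every $F\in\cC$ and every unitary matrix $\Omega$, there are $z_n\in\D$ with $f(z_n)\to F$ and $z_nu(z_n)\to\Omega$.

\begin{lemma}\label{l3.1}
Let $f$ be as in Theorem \ref{t1.4}\,$(iii)$, let $u$ be rich, and let $a\in\B$. If a triple $(a',u',f')$ has the same $(H,G)$ as $(a,u,f)$, then $a'=a$ and $f'=f$.
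\end{lemma}

\begin{proof}
Put $\Delta=\beta'-\beta$. The assumption on $f$ implies $H\not\equiv0$. Since $(K'-K)H=0$, the matrix $\Delta$ annihilates the first nonzero Taylor coefficient of $H$. Thus $\Delta$ is singular.

From $f'=\rho'H+a'^*G$ and $H=\rho^{-1}(f-a^*G)$ we obtain
\[
f'=Af+BG,\quad A=\rho'\rho^{-1},\quad B=a'^*-\rho'\rho^{-1}a^*=\rho'\Delta^*.
\]
Also $G=\psi'f'$, so $\|G\xi\|\le\|f'\xi\|\le\|\xi\|$ on $\D$ for all $\xi\in\C^m$. We pass to the limit along the sequences provided by richness. Since $G=T_a(x)f$ and $T_a$ permutes the unitary matrices, we find
\begin{equation}\label{3.2}
\|p\|\le\|Ap+Bq\|\le\|\xi\|\quad\text{whenever }F\in\cC,\ p=F\xi,\ \|q\|=\|p\|.
\end{equation}

Suppose $\cK=\{0\}$. As $B$ is singular and $\|ap\|\le\|p\|$, we may choose $q\in ap+\ker B$ with $\|q\|=\|p\|$. Then $Ap+Bq=\rho'\rho p+a'^*ap$, and so
\[
\Theta'\binom{\rho p}{ap}=\binom{-\trho'\Delta\rho p}{Ap+Bq}.
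\]
The left-hand side has norm $\|p\|$. Hence the first inequality in \eqref{3.2} forces $\Delta\rho p=0$. This means $\Delta\rho F=0$ for all $F\in\cC$, and $\Delta\rho f\equiv0$ by the maximum principle. By \eqref{3.1}, $\Delta=0$.

Suppose $\|f\|_\infty=1$. Then we can choose $F\in\cC$ and $\xi$ with $\|p\|=\|\xi\|=1$, and \eqref{3.2} gives $\|Ap+Bq\|=1$ for all unit vectors $q$. Averaging the square of this identity over $\pm q$ shows that $\|Bq\|$ is constant on the unit sphere. Since $B$ is singular, $B=0$, and again $\Delta=0$.

In both cases $a'=a$, and then $f'=\rho H+a^*G=f$.
\end{proof}

\begin{lemma}\label{l3.2}
Let $f\in\cS$ with $f\not\equiv0$, and let $u\in\cS$ be inner. Then, for Lebesgue a.e.\ $a\in\B$, the only $u'\in\cS$ with $T_a(zu')f=T_a(zu)f$ is $u'=u$.
\end{lemma}

\begin{proof}
Let $\cN$ be the field of quotients of $H^\infty(\D)$, and let $v\not\equiv0$ be a column of $f$. The set
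\[
\mathcal L=\{n\in\cN^m\,|\,v^*n=0\text{ a.e.\ on }\dD\}
\]
is an $\cN$-linear subspace, and it is proper because $v\notin\mathcal L$. Hence some nonzero row $\ell$ with entries in $H^\infty(\D)$ annihilates $\mathcal L$. Dividing by a power of $z$, we may assume $\ell(0)\ne0$. The row $\ell$ does not depend on $a$.

We claim that for a.e.\ $a$ the inner function $\psi=T_a(x)$ has the following properties:
\begin{enumerate}[(a)]
\item $\psi(0)=a$ is invertible and $\det\psi$ is a Blaschke product;
\item $\ker\psi(z)\cap\ker\ell(z)=\{0\}$ for all $z\in\D$.
\end{enumerate}

For (a), fix an invertible $a$. By \eqref{A.1}, $\det T_\ga(w)=\det(w+\ga)/\det(I+w\ga^*)$. Thus, for $\|w\|\le1$,
\[
L(w):=\int_0^{2\pi}\log|\det T_{e^{i\theta}a}(w)|\,\frac{d\theta}{2\pi}
=\log|\det a|+\sum_{j=1}^m\log^+|\la_j|,
\]
where $\la_j$ are the eigenvalues of $a^{-1}w$. So $L$ is continuous, and by its definition it vanishes on unitary matrices. Dominated convergence gives $\int_\dD L(x(r\ze))\,|d\ze|\to0$ as $r\uparrow1$. The integrals
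\[
\int_\dD\log|\det T_{e^{i\theta}a}(x(r\ze))|\,|d\ze|
\]
are nonpositive and nondecreasing in $r$. By Tonelli's theorem they therefore tend to $0$ for a.e.\ $\theta$. This property characterizes Blaschke products among scalar Schur functions \cite[Theorem II.2.4]{Ga07}. Fubini's theorem yields (a) for a.e.\ $a$.

For (b), consider
\[
\Sigma=\big\{(z,[\xi],a)\in\D\times\C P^{m-1}\times\B\,\big|\,(x(z)+a)\xi=0\big\}.
\]
The defining equation has rank $m$ in $a$, so $\Sigma$ is a complex manifold of dimension $m^2$. It is connected, because its fiber over $(z,[\xi])$ is convex and contains the point $a=-x(z)$. The real analytic function
\[
\|\xi\|^{-2}\,|\ell(z)(I-a^*a)^{1/2}\xi|^2
\]
on $\Sigma$ is nonzero at $(0,[\xi],0)$ for suitable $\xi$. Its zero set is therefore a null set. So is the projection of this set to $\B$, since $\Sigma$ and $\B$ have the same dimension. By \eqref{A.1}, $\ker\psi(z)=\rho\ker(x(z)+a)$. Hence (b) holds for every $a$ outside that projection.

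Now assume (a) and (b), and let $\psi'=T_a(zu')$ satisfy $\psi'f=\psi f$. The function $Y=\psi^{-1}\psi'$ has entries in $\cN$. On $\dD$ it equals the contraction $\psi^*\psi'$ a.e., and $Yv=v$. A contraction and its adjoint have the same fixed vectors, so $v^*(Y-I)=0$ a.e. Thus the columns of $Y-I$ lie in $\mathcal L$, and
\[
\binom{\psi}{\ell}(Y-I)=\binom{\psi'-\psi}{0}.
\]
By (b), the first factor has an analytic left inverse near each point of $\D$. Hence $Y$ is analytic in $\D$. Since $(\det\psi)Y$ is bounded and $\det\psi$ is a Blaschke product, $Y$ is bounded, and thus $Y\in\cS$. Finally $Y(0)=a^{-1}a=I$, so $Y\equiv I$ by the maximum principle. This gives $u'=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
By \eqref{3.1}, $\cK\ne\{0\}$ implies $\det f\equiv0$. So the three cases are exclusive and exhaustive.

\emph{Case $(i)$.} Here $\nu<\infty$, and we apply Theorem \ref{t1.3}\,$(i)$ for all $N\ge\nu$.

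\emph{Case $(ii)$.} Take $0\ne\xi\in\cK$ and put $\Delta=\delta\,\xi\xi^*\rho^{-1}$ with $\delta\ne0$. Then $\Delta\rho f=0$. Define $a'\ne a$ by $\beta'=\beta+\Delta$, and put $f'=\rho'H+a'^*G$. For small $\delta$ we have $\|f'\|_\infty<1$, so $f'\in\cS_0$.

The first block row of the unitary matrix $\Theta'\Theta^*$ is $(C,\,-\trho'\Delta\rho)$, where $C=a'a^*+\trho'\trho$. In particular $\|C\|\le1$, and $u'=Cu$ belongs to $\cS_0$ by Theorem \ref{tA.1}\,$(i)$. Now
\[
\Theta'\binom HG=\Theta'\Theta^*\binom{xH}{f}=\binom{zu'H}{f'}.
\]
By Lemma \ref{l2.1}\,$(i)$, the triple $(a',u',f')$ has the same data as $(a,u,f)$.

\emph{Case $(iii)$, square summable coefficients.} Since $\det H\equiv0$, there is a nonzero analytic row $b$ with $\|b\|_\infty\le1$ and $bH=0$. We have $\det(I-u^*u)\le2(1-\|u\|)$, so $\log(1-\|u\|)\in L^1(\dD)$ by Theorem \ref{tA.1}\,$(iii)$. Let $\varphi$ be the outer function with $|\varphi|=1-\|u\|$ on $\dD$, and let $e$ be a unit column. Then $u+\varphi eb\in\cS$. The midpoint $u'=u+\frac12\varphi eb$ lies in $\cS_0$ by Theorem \ref{tA.1}\,$(i)$. As $u'H=uH$, the triple $(a,u',f)\neq(a,u,f)$ has the same data.

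\emph{Case $(iii)$, $\sum\ve_k^2=\infty$.} Let $\mathcal Z$ be the set of points of $X_\ve$ for which no other triple has the same $(H,G)$. Fix a metric on $\B\times\cS\times\cS$. Let $E_n$ be the set of points for which some triple with $\|a'\|\le1-1/n$, at distance at least $1/n$ from $(a,u,f)$, has the same $(H,G)$. By compactness $E_n$ is closed. Hence $\mathcal Z=X_\ve\setminus\bigcup_nE_n$ is a $G_\delta$ set.

To prove density, consider the sequences $\{\al_k\}_{k<k_0}$ with $\|\al_k\|<\ve_k$. By Lemma \ref{lA.3}, $u$ is inner on a dense $G_\delta$ set of them. For $F\in\cC$, unitary $\Omega$, and $n\in\N$, the condition
\[
\|f(z)-F\|<1/n\ \text{ and }\ \|zu(z)-\Omega\|<1/n\quad\text{for some }z\in\D
\]
defines an open set of sequences. This set is also dense. Indeed, choose $z_j\to\ze\in\dD$ with $f(z_j)\to F$, and apply Lemma \ref{lA.2} with $w=(1-\frac1{2n})\overline\ze\,\Omega$ and $z_0=z_j$, $j$ large. Let $(F,\Omega)$ run through a countable dense set. Baire's theorem then shows that $u$ is both inner and rich for a dense set of sequences. For each such $u$, Lemmas \ref{l3.1} and \ref{l3.2} show that a.e.\ $a$ with $\|a\|<\ve_{k_0}$ gives a point of $\mathcal Z$.
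\end{proof}

\begin{remark}\label{r3.3}
Let $e_1,\dots,e_m$ be the standard basis of $\C^m$, $m\ge2$, and let $\al_k=0$ for $k>k_0+m$.

If $\al_{k_0+j}=\frac12e_je_j^*$ for $1\le j\le m$, then $f=-\frac12\diag(1,z,\dots,z^{m-1})$. This is case $(i)$, with $\nu=m-1$, although no $\al_k$ with $k>k_0$ is invertible.

If $\al_{k_0+j}=\frac12e_1e_j^*$ for $1\le j\le m$, then $\cK=\{0\}$ and $fe_i\equiv0$ for $i\ge2$. This is case $(iii)$, and $h(\cdot,k_0)$ has rank at most one. The choice $\ve_k=(1+|k|)^{-1/2}$ gives sequences in $\bigcap_{p>2}\ell^p$ that are determined by \eqref{D1}.
\end{remark}

\section{Uniqueness Results for Two Diagonal Green's Matrices}\label{s4}

In this section $a\in\B$ is fixed and is the same for all triples. For $(u,f)\in\cS\times\cS$ define
\[
A_1=\Gamma(\psi-a)y,\quad A_2=(y-a^*)\Gamma\psi,\quad p_j(z,\la)=\det(\la-A_j(z)),\ j=1,2.
\]
Since $y(0)=0$ and $\psi(0)=a$,
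\begin{equation}\label{4.1}
p_1(0,\la)=\la^m,\qquad p_2(0,\la)=\det(\la+a^*a).
\end{equation}
By Lemma \ref{l2.1}\,$(ii)$, the matrix
\[
\cH=\begin{pmatrix}\Gamma-I&-\Gamma a\\ a^*(\Gamma-I)&Q-a^*\Gamma a\end{pmatrix}
\]
depends only on the data $(a,G,G_-)$.

\begin{lemma}\label{l4.1}
One has
\begin{equation}\label{4.2}
\cH\binom Iy=\binom IyA_1,\qquad (-y,\ I)\,\cH=A_2\,(-y,\ I).
\end{equation}
In particular, the product $p_1p_2=\det(\la-\cH)$ is determined by the data.
\end{lemma}

\begin{proof}
Insert $\Gamma-I=\Gamma\psi y$ and \eqref{2.2}. The two entries of $\cH\binom Iy$ are $A_1$ and $a^*A_1+Qy=yA_1$. The two entries of $(-y,\ I)\cH$ are $-A_2y$ and $(y-a^*)\Gamma a+Q=A_2$. By \eqref{4.2}, $\cH$ is similar to a block triangular matrix with diagonal blocks $A_1$ and $A_2$.
\end{proof}

Let $\Res$ denote the resultant with respect to $\la$. We recall that the linear map $X\mapsto A_2X-XA_1$ has determinant $\pm\Res(p_1,p_2)$.

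\begin{lemma}\label{l4.2}
Suppose $\Res(p_1,p_2)$ and $\Res(p_1',p_2)$ both vanish to order at most $\kappa<\infty$ at $z=0$. If $G'-G$ and $G_-'-G_-$ are $O(z^{N+1})$, then $u'-u$ and $f'-f$ are $O(z^{N+1-2\kappa})$. In particular, equal data imply $(u',f')=(u,f)$.
\end{lemma}

\begin{proof}
The differences $\Gamma'-\Gamma$, $Q'-Q$, and $\cH'-\cH$ are $O(z^{N+2})$. With $D=y'-y$, \eqref{4.2} gives
\[
A_2D-DA_1'=(-y,\ I)(\cH-\cH')\binom I{y'}=O(z^{N+2}).
\]
By Cramer's rule, $D=O(z^{N+2-\kappa})$.

Put $E=\psi'-\psi$. Comparing $\psi'y'=zG'$ with $\psi y=zG$, and $Q'$ with $Q$, we see that $Ey$ and $(y-a^*)\Gamma E$ are $O(z^{N+2-\kappa})$. Hence
\[
\big[\psi(y-a^*)\Gamma\big]E-E\big[y\Gamma(\psi-a)\big]=O(z^{N+2-\kappa}).
\]
The two bracketed matrices have the characteristic polynomials $p_2$ and $p_1$. Therefore $E=O(z^{N+2-2\kappa})$, and the same bound holds for $x'-x=T_{-a}(\psi')-T_{-a}(\psi)$.
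\end{proof}

If $a$ is invertible, \eqref{4.1} allows $\kappa=0$, and Lemma \ref{l4.2} reproduces Theorem \ref{t1.2}\,$(ii)$. For singular $a$, the point $z=0$ no longer separates the roots of $p_1$ from those of $p_2$. We use a global argument instead.

\begin{lemma}\label{l4.3}
Let $a\ne0$, and suppose that $p_1$ is irreducible over the field of meromorphic functions on $\D$. Then $\Res(p_1,p_2)\not\equiv0$, and no other pair in $\cS\times\cS$ has the same $(G,G_-)$.
\end{lemma}

\begin{proof}
By \eqref{4.1}, $p_1\ne p_2$. Both are monic of degree $m$ and $p_1$ is irreducible, so they are coprime. If $(u',f')$ has the same data, then $p_1$ divides $p_1'p_2'$ by Lemma \ref{l4.1}. Hence $p_1=p_1'$ or $p_1=p_2'$. The second alternative contradicts \eqref{4.1}. So $p_1'=p_1$, and Lemma \ref{l4.2} applies.
\end{proof}

\begin{lemma}\label{l4.4}
If $\sum_{k\ne k_0}\ve_k=\infty$, then $p_1$ is irreducible on a dense subset of $Y_\ve$.
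\end{lemma}

\begin{proof}
Let finitely many coefficients around $k_0$ be prescribed, and suppose first that $\sum_{k<k_0}\ve_k=\infty$. Continue the coefficients on the right by zeros. After an arbitrarily small change, $\al_{k_0+1}$ is invertible, so $\det f\not\equiv0$. By Lemma \ref{lA.2}, there are $z_0\in\D\setminus\{0\}$ with $\det f(z_0)\ne0$ and a finite continuation on the left, within the bounds $\ve_k$, with $u(z_0)=0$. Then $\psi(z_0)=a$ and $A_1(z_0)=0$.

Append two further small parameters $\ga,\tilde\ga$ on the left. This replaces the zero tail in the Schur algorithm for $u$ by $s(z)=T_\ga(z\tilde\ga)$. We have $A_1(z)=\mathcal A(z,s(z))$, where $\mathcal A$ is holomorphic near $(z_0,0)$ and $\mathcal A(z_0,0)=0$.

The derivative of $\mathcal A$ in its second argument is invertible at $(z_0,0)$. Indeed, it is composed of derivatives of maps $w\mapsto T_{\ga_j}(z_0w)$ with $\ga_j\in\B$, and of the map $w\mapsto(I-ay(z_0))^{-1}w\,y(z_0)$. Moreover, $s(z)=\ga+z\tilde\ga$ to first order in $(\ga,\tilde\ga)$. Consequently,
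\[
(\ga,\tilde\ga)\mapsto\big(A_1(z_0),\tfrac{d}{dz}A_1(z_0)\big)
\]
is a local diffeomorphism at $(0,0)$.

We can therefore choose arbitrarily small $\ga,\tilde\ga$ such that $A_1(z_0)=\delta J$ and the $(m,1)$ entry of $\frac d{dz}A_1(z_0)$ is nonzero. Here $\delta\ne0$ and $J$ is the upper triangular nilpotent Jordan block. Then $p_1(z_0,\la)=\la^m$, and $\det A_1$ has a simple zero at $z_0$. By Eisenstein's criterion, $p_1$ is irreducible over the meromorphic germs at $z_0$, and hence over the meromorphic functions on $\D$.

If instead $\sum_{k>k_0}\ve_k=\infty$, we arrange $\det u(z_0)\ne0$ and $f(z_0)=0$, and we append $\ga,\tilde\ga$ on the right. The derivative of $y\mapsto(I-\psi y)^{-1}(\psi-a)y$ at $y=0$ is left multiplication by $\psi(z_0)-a$, which is invertible. The rest of the argument is unchanged.
\end{proof}

The last lemma shows that small coefficients can admit a second solution.

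\begin{lemma}\label{l4.5}
Let $a$ be singular and nonzero. There is a matrix $C\in\C^{m\times m}$ such that, for all small $\delta>0$, the following holds. Every pair $(u,f)$ sufficiently close to the constant pair $(\delta C,\delta C)$ in the supremum norm has the same $(G,G_-)$ as some other pair in $\cS_0\times\cS_0$.
\end{lemma}

\begin{proof}
For unitary $\Omega_1,\Omega_2$, the substitution $(a,u,f)\mapsto(\Omega_1a\Omega_2,\Omega_1u\Omega_2,\Omega_2^*f\Omega_1^*)$ conjugates $G$ and $G_-$ by constants. So we may assume $a=\diag(\sigma_1,\dots,\sigma_r,0,\dots,0)$ with $\sigma_j>0$ and $0<r<m$. Then $\trho=\rho$. Let $\Pi_1$ select the first $r$ rows of a matrix and $\Pi_2$ the remaining rows.

For matrices $X,Y$ and small $t\in\C$, put $x=t\rho^{-1}X$ and $y=t\rho^{-1}Y$. Then
\[
\psi y=ta\rho^{-1}Y+t^2X(I+ax)^{-1}Y,\qquad
\chi x=-ta\rho^{-1}X+t^2Y(I-ay)^{-1}X.
\]
Hence the map
\[
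\Lambda_t(X,Y)=\big(t^{-1}\Pi_1\psi y,\ t^{-1}\Pi_1\chi x,\ t^{-2}\Pi_2\psi y,\ t^{-2}\Pi_2\chi x\big)\in\C^{2m^2}
\]
extends holomorphically to $t=0$, with
\[
\Lambda_0(X,Y)=\big(\Pi_1a\rho^{-1}Y,\ -\Pi_1a\rho^{-1}X,\ \Pi_2XY,\ \Pi_2YX\big).
\]

Let $Z=\diag(1,\dots,m)+\mathbf 1\mathbf 1^\top$, where $\mathbf 1=(1,\dots,1)^\top$. Let $Z_2$ be its lower right block of size $m-r$. Both matrices are positive definite. Their eigenvalues are the roots of
\[
1+\sum_{j=1}^m\frac1{j-\la}=0\quad\text{and}\quad1+\sum_{j=r+1}^m\frac1{j-\la}=0,
\]
respectively. The roots of the second equation exceed $r$, so the two spectra are disjoint.

The derivative of $\Lambda_0$ at $(Z,Z)$ is invertible. Indeed, a pair of matrices in its kernel has vanishing first $r$ rows. The remaining rows $X_2,Y_2$ satisfy $X_2Z+Z_2Y_2=0$ and $Y_2Z+Z_2X_2=0$, that is,
\[
(X_2\pm Y_2)Z\pm Z_2(X_2\pm Y_2)=0.
\]
Since $Z$ has no eigenvalue in common with $Z_2$ or $-Z_2$, this forces $X_2=Y_2=0$.

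Next let $Z\eta=\mu_1\eta$ and $Z_2\xi_2=\mu_2\xi_2$, where $\eta$ and $\xi_2$ are Perron eigenvectors with positive entries. Put $\xi=\binom0{\xi_2}$ and
\[
\tilde Z=Z+c\,\xi\eta^\top\neq Z,\qquad c=-(\mu_1+\mu_2)/(\eta^\top\xi).
\]
Then $\Pi_1\tilde Z=\Pi_1Z$ and $\Pi_2(\tilde Z^2-Z^2)=c(\mu_2+\mu_1+c\,\eta^\top\xi)\,\xi_2\eta^\top=0$. Thus $\Lambda_0(\tilde Z,\tilde Z)=\Lambda_0(Z,Z)$.

By the implicit function theorem there is a bounded holomorphic map $\Xi$ on a neighborhood of $(0,\tilde Z,\tilde Z)$, with values near $(Z,Z)$, such that
\[
\Lambda_t(\Xi(t,X,Y))=\Lambda_t(X,Y),\qquad \Xi(t,X,Y)\ne(X,Y).
\]
Put $C=\rho^{-1}\tilde Z$. For small $\delta$ and $(u,f)$ uniformly close to $(\delta C,\delta C)$, define
\[
(\rho u'(z),\rho f'(z))=\delta\,\Xi\big(\delta z,\delta^{-1}\rho u(z),\delta^{-1}\rho f(z)\big),\quad z\in\D.
\]
Then $\|u'\|_\infty,\|f'\|_\infty<1$, so $u',f'\in\cS_0$. This pair differs from $(u,f)$. Taking $t=\delta z$ shows that $\psi'y'=\psi y$ and $\chi'x'=\chi x$, that is, $G'=G$ and $G_-'=G_-$.
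\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
Part $(i)$ was noted after Lemma \ref{l4.2}.

\emph{Case $(ii)$.} For $a=0$ one has $G=zuf$ and $G_-=zfu$. If $(u,f)\ne(0,0)$, then $(-u,-f)$ is another pair in $\cS_0\times\cS_0$ with the same data. If $(u,f)=(0,0)$, then $(0,\frac12I)$ is such a pair.

\emph{Case $(iii)$, $\sum\ve_k=\infty$.} Let $\mathcal D(u,f)=(G,G_-)$. This is a continuous map of the compact space $\cS\times\cS$ into itself. Let $\mathcal Z$ be the set of pairs for which $\Res(p_1,p_2)\not\equiv0$ and no other pair has the same image under $\mathcal D$. By Lemmas \ref{l4.3} and \ref{l4.4}, the sequences in $Y_\ve$ with $(u,f)\in\mathcal Z$ are dense. It remains to show that $\mathcal Z$ is open and that the local statement holds on it.

Fix $(u,f)\in\mathcal Z$, and let $\kappa$ be the order of $\Res(p_1,p_2)$ at $0$. By continuity, $(u,f)$ has an open neighborhood $\mathcal U$ with the following property. Whenever $p_1$ is formed from one pair in $\mathcal U$ and $p_2$ from any pair in $\mathcal U$, their resultant has a nonzero Taylor coefficient at $z^\kappa$. Thus Lemma \ref{l4.2} applies to any two pairs in $\mathcal U$.

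The image under $\mathcal D$ of the complement of $\mathcal U$ is compact and does not contain $\mathcal D(u,f)$. Let $\mathcal V$ be the complement of this image. Then $\mathcal D^{-1}(\mathcal V)$ is an open neighborhood of $(u,f)$, it is contained in $\mathcal U$, and it is a union of fibers of $\mathcal D$. By Lemma \ref{l4.2} each of these fibers is a single point. Hence $\mathcal D^{-1}(\mathcal V)\subseteq\mathcal Z$, and $\mathcal Z$ is open.

If the data of $(u',f')$ agree with those of $(u,f)$ to order $N$, then $G'-G$ and $G'_--G_-$ are bounded by $2|z|^{N+1}$, by the Schwarz lemma. So there is $N_0$ such that $N\ge N_0$ implies $\mathcal D(u',f')\in\mathcal V$, and hence $(u',f')\in\mathcal U$. Lemma \ref{l4.2} and Theorem \ref{tA.1}\,$(ii)$ then give the local statement with $n=\max(N_0,2\kappa)$.

\emph{Case $(iii)$, $\sum\ve_k<\infty$.} Take $C$ from Lemma \ref{l4.5} and $\delta$ small. The sequence with $\al_{k_0-1}=-\al_{k_0+1}^*=\delta C$, and $\al_k=0$ for $|k-k_0|\ge2$, belongs to $Y_\ve$. Since $\sum\ve_k<\infty$, the sum $\sum_{|k-k_0|\ge2}\|\al_k\|$ is as small as we like on a suitable neighborhood of this sequence. By \eqref{A.3}, $u$ and $f$ are then uniformly close to $\delta C$, and Lemma \ref{l4.5} applies throughout the neighborhood.
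\end{proof}

\appendix
\section{Basic Facts on Matrix-Valued Schur Functions}\label{sA}

Let $\cS$ be the set of analytic functions $s\colon\D\to\C^{m\times m}$ with $\|s\|_\infty\le1$. It is compact and metrizable under locally uniform convergence. A function $s\in\cS$ is \emph{inner} if its boundary values are unitary a.e.

For $\ga\in\B$ put $D_\ga=(I-\ga^*\ga)^{1/2}$ and
\begin{equation}\label{A.1}
T_\ga(w)=\ga+D_{\ga^*}w(I+\ga^*w)^{-1}D_\ga=D_{\ga^*}(I+w\ga^*)^{-1}(w+\ga)D_\ga^{-1}.
\end{equation}
The map $T_\ga$ is a homeomorphism of $\overline\B$ with inverse $T_{-\ga}$. It is biholomorphic on $\B$ and permutes the unitary matrices.

Every sequence $\{\ga_j\}_{j\ge0}\subset\B$ determines unique functions $s_j\in\cS$ with
\begin{equation}\label{A.2}
s_j(z)=T_{\ga_j}(zs_{j+1}(z)),\quad j\ge0.
\end{equation}
The $\ga_j$ are the \emph{Schur parameters} of $s=s_0$. We write $\cS_0$ for the set of functions that arise in this way. Parts $(i)$ and $(ii)$ of the next theorem, like the facts above, are classical; see \cite{DFK92} and \cite[Sect.\ 3]{DPS08}.

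\begin{theorem}\label{tA.1}
For $s\in\cS$, let $\mathsf T_n(s)$ be the lower triangular block Toeplitz matrix formed from the first $n$ Taylor coefficients of $s$. Then $\|\mathsf T_n(s)\|\le\|s\|_\infty$, and the following hold.
\begin{enumerate}[$(i)$]
\item $s\in\cS_0$ if and only if $\|\mathsf T_n(s)\|<1$ for all $n$.
\item The first $n$ Schur parameters and the first $n$ Taylor coefficients determine each other. This correspondence is a homeomorphism of $\B^n$ onto the open set of $n$-tuples whose Toeplitz matrix has norm less than $1$. In particular, $s$ depends continuously on $\{\ga_j\}$ in the product topology.
\item If $\sum_j\|\ga_j\|^2<\infty$, then $\log\det(I-s^*s)\in L^1(\dD)$.
\end{enumerate}
\end{theorem}

Part $(iii)$ is the matrix Szeg\H{o} theorem (\cite[Theorem 18]{DGK78}, \cite[Theorem 28]{DHKT12}), applied to the measure with Carath\'eodory function $(I+zs)(I-zs)^{-1}$. The density of that measure has determinant $\det(I-s^*s)/|\det(I-\ze s)|^2$.

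By \eqref{A.1}, $\|T_\ga(w)-\ga\|\le\|w\|/(1-\|\ga\|)$ on $\overline\B$. Iterating this for finitely supported parameters and passing to the limit gives
\begin{equation}\label{A.3}
\|s-\ga_0\|_\infty\le\prod_{j\ge0}(1-\|\ga_j\|)^{-1}\sum_{j\ge1}\|\ga_j\|.
\end{equation}

In the last two lemmas, $\ve_j\in(0,1]$ for $j\ge0$.

\begin{lemma}\label{lA.2}
Suppose $\sum_j\ve_j=\infty$. Let $\ga_0,\dots,\ga_{n-1},w\in\B$ and $\ze\in\dD$. For every $z_0\in\D$ sufficiently close to $\ze$, there are $\ga_n,\dots,\ga_L$ with $\|\ga_j\|<\ve_j$ such that the function $s$ with parameters $\ga_0,\dots,\ga_L,0,0,\dots$ satisfies $s(z_0)=w$.
\end{lemma}

\begin{proof}
Consider the recursion $w_0=w$, $w_{j+1}=z^{-1}T_{-\ga_j}(w_j)$, first with $z=\ze$. Then all $w_j$ lie in $\B$. For $j\ge n$, take a singular value decomposition $w_j=\Omega_1\diag(\sigma_i)\Omega_2$ and put $\ga_j=\Omega_1\diag(\min(\sigma_i,\ve_j/2))\Omega_2$. This gives
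\[
\artanh\|w_{j+1}\|=\max\big(\artanh\|w_j\|-\artanh(\ve_j/2),\,0\big).
\]
Hence $w_L=0$ for some $L\ge n$.

Keep $\ga_0,\dots,\ga_{L-1}$ fixed and run the recursion with $z=z_0$. By continuity, if $z_0$ is close to $\ze$, then $w_0,\dots,w_L\in\B$ and $\|w_L\|<\ve_L$. Put $\ga_L=w_L$. Then \eqref{A.2} gives $s_j(z_0)=w_j$ for $j=L,\dots,0$.
\end{proof}

\begin{lemma}\label{lA.3}
Suppose $\sum_j\ve_j^2=\infty$. In the space of parameter sequences with $\|\ga_j\|<\ve_j$, those for which $s$ is inner form a dense $G_\delta$ set.
\end{lemma}

\begin{proof}
The functional $\mathcal I(s)=\frac1{2\pi}\int_\dD\operatorname{tr}(s^*s)\,|d\ze|$ is lower semicontinuous on $\cS$. It is at most $m$, with equality exactly for inner $s$. By Baire's theorem, it suffices to continue any given $\ga_0,\dots,\ga_{n-1}$ so that $\mathcal I(s)$ is arbitrarily close to $m$.

Take $\ga_j=t_je^{i\theta_j}I$ for $n\le j\le L$, with $t_j=\ve_j/2$, and $\ga_j=0$ for $j>L$. Then $s_n=\sigma I$ with a scalar function $\sigma$. For scalars $0\le t\le\frac12$ and $|w|\le1$,
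\[
1-|T_{te^{i\theta}}(w)|^2=\frac{(1-t^2)(1-|w|^2)}{|1+te^{-i\theta}w|^2},
\]
and
\[
\int_0^{2\pi}\frac{1}{|1+te^{-i\theta}w|}\,\frac{d\theta}{2\pi}=\sum_{k\ge0}\binom{-1/2}{k}^2|tw|^{2k}\le1+\frac{t^2}3.
\]
Also $(1-t^2)^{1/2}(1+t^2/3)\le1-t^2/6$. For each $\ze\in\dD$, the mean of $(1-|\sigma(\ze)|^2)^{1/2}$ over $\theta_n,\dots,\theta_L$ is therefore at most $\prod_{j=n}^L(1-t_j^2/6)$. This product tends to $0$ as $L\to\infty$.

Hence the phases can be chosen, depending on $L$, so that $|\sigma|\to1$ in measure on $\dD$. By \eqref{A.2}, $s(\ze)$ is a fixed continuous function of $(\ze,\sigma(\ze))\in\dD\times\overline\D$, and it is unitary when $|\sigma(\ze)|=1$. Thus $\mathcal I(s)\to m$.
\end{proof}

\end{document}
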